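\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[proposition]{Example}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sofic rotational beta expansions and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sofic rotational beta expansions whose expansion constant
$\beta$ exceeds a bound depending only on the shape of the fundamental domain,
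apart from finitely many types of rotation.
In the plane, if the rotation $\zeta$ is not of order $3,4,6,8$ or $12$, the
system is sofic exactly when $\zeta$ is a root of unity, $\beta\zeta$ is a
complex Pisot number, and the vertices of the domain lie in $\Q(\beta\zeta)$ up
to a common factor. In particular Salem numbers do not occur.
For each of the five excluded orders the criterion fails: we construct
two-dimensional sofic systems with $\beta$ arbitrarily large and no power of
$\beta$ a Pisot number. A Pisot criterion is proved in every dimension for
all isometries outside finitely many conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$, $\beta>1$ and $M\in O(m)$. Take a point $\xi$ and a basis
$\eta_1,\dots,\eta_m$ of $\R^m$, and put
$$
\L=\sum_{j=1}^m\Z\eta_j,\qquad \X=\xi+\sum_{j=1}^m[0,1)\eta_j .
$$
The {\it rotational beta transformation} is the map $T(z)=\beta Mz-d(z)$ of
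$\X$, where the digit $d(z)\in\L$ is chosen so that $T(z)\in\X$. The digits form
a finite alphabet $\A$, and the {\it expansion} of $z$ is
$d(z)d(Tz)d(T^2z)\cdots$. These maps were introduced by Akiyama and Caalim
\cite{AC1,AC2}. The basic case is $\R^2=\C$, with $M$ the multiplication by a
non-real number $\zeta$ of modulus one.

A finite word is {\it admissible} if the set of points whose expansion begins
with it has non-empty interior. As in \cite{AC1}, this discards the words which
occur only on orbits of the discontinuities. Let $\X_T\subset\A^{\Z}$ be the
subshift of sequences all of whose factors are admissible. The system $(\X,T)$
is {\it sofic} if $\X_T$ is the set of labels of the bi-infinite paths in a
finite labeled graph. Sofic systems are a source of self-similar tilings by
polygons, with symmetries such as five-fold and seven-fold rotation.

For the classical map $x\mapsto\beta x \bmod 1$, the bases which give a sofic
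shift are the Parry numbers \cite{Parry}. They include all Pisot numbers
\cite{Bertrand,Schmidt}, all Salem numbers of degree four \cite{Boyd4}, and many
other Perron numbers. No algebraic description of them is known, and it is open
whether every Salem number is among them (cf.\ \cite{Boyd6}).

In the plane, Akiyama and Caalim \cite[Theorem 1.5]{AC1} proved soficness when
$\beta$ is a Pisot number, $\zeta$ is a root of unity,
$\zeta+\zeta^{-1}\in\Q(\beta)$ and $\xi,\eta_1,\eta_2\in\Q(\zeta,\beta)$. In the
other direction, they observed that $\zeta$ has to be a root of unity, and showed
for one five-fold family that $\sqrt5\in\Q(\beta)$ is necessary when
$\beta>2.90332$. They asked for a characterization of the sofic parameters
$(\beta,\zeta,\eta_1,\eta_2,\xi)$, which would be the planar counterpart of the
Parry numbers. They also left open whether their theorem misses any sofic system
which does not reduce to maps of an interval \cite[Example 6.3]{AC1}.
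We answer the first question for large $\beta$ and all but finitely many $\zeta$,
and the second in the affirmative.

Put $K=\Q(\beta^m)$. We say that $T$ is {\it arithmetic} if $M$ has finite order
and the space $V=K\eta_1+\dots+K\eta_m$ satisfies
$$
\xi\in V,\qquad \beta M V\subset V .
$$
Let $\kappa=\kappa(\X)$ be the diameter of $\X$ divided by the least distance
between two opposite facets. Integers greater than one are counted as Pisot
numbers.

\begin{theorem}\label{Arith}
\textup{(i)} If $T$ is arithmetic and $\beta^m$ is a Pisot number, then $(\X,T)$
is sofic.

\textup{(ii)} If $\beta\ge 3m\kappa$ and $(\X,T)$ is sofic, then $T$ is
arithmetic and $\beta^m$ is a Perron number.
\end{theorem}

Part (i) is an adaptation of the argument of \cite{AC1}. Taking the trace of
$\beta M$, part (ii) shows that $\zeta+\zeta^{-1}\in\Q(\beta)$ is necessary for
every planar rotation and every domain, once $\beta\ge6\kappa$. A comparable
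statement for alternate bases on the line is found in \cite{CCMP}.

Our main result is that the gap between Perron and Pisot numbers, which contains
all the difficulty in dimension one, closes in higher dimensions.

\begin{theorem}\label{Main}
There are constants $C_m$ and $N_m$, depending only on $m$, with the following
property. Suppose that $\beta\ge C_m\kappa^2$ and that the order of $M$ is
infinite or greater than $N_m$. Then $(\X,T)$ is sofic if and only if $T$ is
arithmetic and $\beta^m$ is a Pisot number.
\end{theorem}

In the plane we can determine exactly which rotations must be excluded. A
{\it complex Pisot number} is a non-real algebraic integer $\lambda$ with
$|\lambda|>1$ whose conjugates other than $\lambda,\overline\lambda$ have modulus
less than one.

\begin{theorem}\label{Plane}
Let $m=2$ and $\beta\ge C_2\kappa^2$. Suppose that $\zeta$ is not a root of unity
of order $3,4,6,8$ or $12$. Then $(\X,T)$ is sofic if and only if
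\begin{enumerate}
\item $\zeta$ is a root of unity,
\item $\beta\zeta$ is a complex Pisot number, and
\item $\eta_2/\eta_1$ and $\xi/\eta_1$ belong to $\Q(\beta\zeta)$.
\end{enumerate}
\end{theorem}

The excluded roots of unity are those which have a positive multiple preserving
some lattice. Each of them is a true exception.

\begin{theorem}\label{Except}
Let $\zeta$ have order $3,4,6,8$ or $12$. Put $\eta_1=1$, and put
$\eta_2=\sqrt{-1}$ if the order is $8$ and $\eta_2=(1+\sqrt{-3})/2$ otherwise.
Then there are arbitrarily large $\beta$, having a conjugate $\beta'$ with
$1<|\beta'|<\beta$, such that $(\X,T)$ is sofic for a suitable $\xi$.
\end{theorem}

No power of such a $\beta$ is a Pisot or Salem number. The discontinuity segments
of these systems have at least three directions, whereas a product of two
interval maps has only two. A cubic instance with $\beta\approx9.41$ is given in
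Example \ref{Cubic}.

To prove Theorems \ref{Main} and \ref{Plane}, we follow a small piece of
$\partial\X$ under iteration. At each step its image is cut by the lattice, and
we keep a fragment which pushes a Galois conjugate of its intercept in a chosen
direction. Choosing digits so as to enlarge a conjugate is an idea of
Erd\H{o}s--Komornik \cite{EK} and Akiyama--Komornik \cite{AK}, from the study of
spectra of real numbers. Here the digits are not free. The choice comes only from
the position of the piece relative to $\L$, and part of it is lost whenever the
piece is nearly parallel to a lattice hyperplane of small height. We show that
over a full turn of $M$ the gain exceeds the loss. In the plane this uses the fact, found by
Gardner and Gritzmann \cite{GG} in discrete tomography, that at most six
directions of an affinely regular polygon can be lattice directions.

\begin{rem}
The constants $C_m$ and $N_m$ given by the proof are very large. We do not know
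whether the lower bound on $\beta$ can be removed from Theorems \ref{Main} and
\ref{Plane}. For the five excluded orders, Theorem \ref{Arith} (ii) remains
valid, but we have no algebraic characterization.
\end{rem}

\section{Proof of Theorem \ref{Arith}}\label{SA}

We use the coordinates $x$ given by $z=\xi+\sum x_j\eta_j$. Then $\L$ becomes
$\Z^m$, the interior of $\X$ becomes $I=(0,1)^m$, and the branches of $T$ are
$$
f_d(x)=Ax+b-d,\qquad A=\beta R .
$$
Here $R$ is the matrix of $M$ and $b$ is the coordinate vector of
$(\beta M-1)\xi$ in the basis $(\eta_j)$. Since $A-1$ is invertible, $T$ is
arithmetic if and only if $R$ has finite order and the entries of $A$ and $b$ lie
in $K$.

Points are columns, with the maximum norm $\|x\|$. Linear forms are rows, with the
dual norm $|\ell|=\sum|\ell_j|$, and $e_1,\dots,e_m$ are the coordinate forms. The
sign $\equiv$ between points means congruence modulo $\Z^m$. The definition of
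$\kappa$ gives
\begin{equation}\label{kappa}
\|R^kx\|\le\kappa\|x\|,\qquad |\ell R^k|\le\kappa|\ell|\qquad(k\in\Z).
\end{equation}

For words $w$ over $\A$, define open convex polytopes by
$$
F_{\emptyset}=I,\qquad F_{wd}=f_d(F_w)\cap I .
$$
The word $w$ is admissible exactly when $F_w\neq\emptyset$. Let $\F$ be the family
of non-empty sets $F_w$. Let $G$ be the graph on $\F$ with an edge labeled $d$
from $F$ to $f_d(F)\cap I$ whenever the latter set is non-empty.

\begin{lem}\label{Follower}
If $\F$ is finite, then $(\X,T)$ is sofic. If $\beta\ge3\kappa$, then the converse
holds, and $G$ is strongly connected and has a loop.
\end{lem}

\begin{proof}
Since $F_{w'w}\subset F_w$, the labels of finite paths in $G$ are exactly the
admissible words. The first assertion follows by compactness.

Let $\beta\ge3\kappa$, and consider open cubes with sides parallel to the axes. If
$F\in\F$ contains a cube of side $s$, then $AF+b$ contains one of side $3s$ by
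\eqref{kappa}. Hence some $f_d(F)\cap I$ contains a cube of side
$\min\{1,3s/2\}$. It follows that every vertex of $G$ leads to $I$ and that $I$
has a loop. Thus $G$ is strongly connected, and every admissible word occurs in
$\X_T$.

If $\X_T$ is sofic, there are therefore only finitely many follower sets
$\{w'\mid ww'\text{ is admissible}\}$ \cite[Theorem 3.2.10]{LM}. Now $ww'$ is
admissible if and only if $F_w$ meets the interior of the cylinder of $w'$. The
open cylinders of length $k$ have dense union and diameter at most
$\kappa\beta^{-k}$. So the follower set of $w$ determines $\overline{F_w}$, and
hence $F_w$.
\end{proof}

Call a sequence of hyperplanes $\Pi_0,\Pi_1,\dots,\Pi_k$ a {\it chain} if all of
them meet $\overline I$, $\Pi_0$ contains a facet of $I$, and each $\Pi_{j+1}$ is
$f_d(\Pi_j)$ for some $d\in\A$. By induction on the length of $w$, every facet of
$F_w$ lies in the last member of a chain. Consequently
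\begin{equation}\label{chain}
\text{\it $(\X,T)$ is sofic if only finitely many hyperplanes occur in chains.}
\end{equation}

We prove (i). Let $n$ be the order of $R$. Since $A^n=\beta^n$, the algebraic
integer $\theta=\beta^n$ lies in $K$. For each embedding $\sigma\ne\mathrm{id}$ of
$K$ we have $|\sigma(\theta)|^m=|\sigma(\beta^m)|^n<1$. Take a chain with
$\Pi_0=\{e_ix=c_0\}$, $c_0\in\{0,1\}$, and write $\Pi_k=\{e_iA^{-r}x=c_k\}$, where
$r\in[0,n)$ is the residue of $k$ modulo $n$. Then
$$
c_k=e_iA^{-r}(b-d)+
\begin{cases} c_{k-1}& (r\ne0)\\ \theta c_{k-1}&(r=0)\end{cases}
$$
with $d\in\A$. The first term belongs to a fixed finite subset of $K$. Hence the
$c_k$ have a common denominator, and $\sigma(c_k)$ is bounded for
$\sigma\ne\mathrm{id}$, uniformly over all chains. The $c_k$ themselves are bounded
because $\Pi_k$ meets $\overline I$. So they take finitely many values, and
\eqref{chain} applies.

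For the converse statements we need to follow pieces of facets. The {\it plate}
with center $x$, normal $\ell\neq0$ and radius $s>0$ is the set
$$
\{x+v\mid v\in\R^m,\ \ell v=0,\ \|v\|\le s\}.
$$
A {\it wall} is a plate contained in $\partial F$ for some $F\in\F$.

\begin{lem}\label{Wall}
Let $D$ be a plate with center $x$, normal $\ell$ and radius $s$.
\begin{enumerate}
\item[(a)] $AD+b$ contains the plate with center $Ax+b$, normal $\ell R^{-1}$ and
radius $\beta s/\kappa$.
\item[(b)] For each real row $u$, the set $\{y\in D\mid uy\ge ux\}$ contains a
plate of radius $s/2$.
\item[(c)] If $D$ is a wall, then each plate in $AD+b$ of radius $s'\le1/2$ contains
an integer translate of a wall of radius $2^{-m}s'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{kappa}. For (b), shrink $D$ by the factor $1/2$ toward
a point of $D$ where $u$ is maximal.

For (c), let $D\subset\partial F$. On the given plate each coordinate ranges over an
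interval with at most one integer in its interior. Applying (b) once for each
coordinate, we find a plate $D'$ of radius $2^{-m}s'$ in a single cube
$\overline I+d$. Either the relative interior of $D'$ lies in $I+d$, or it lies in
the relative interior of a facet of this cube. In the second case we choose $d$ so
that $I+d$ and $AF+b$ are on the same side of that facet. In both cases $D'$ lies in
the boundary of the non-empty set $(AF+b)\cap(I+d)$, so $D'-d$ is a wall.
\end{proof}

We prove (ii). By Lemma \ref{Follower}, $\F$ is finite. By Lemma \ref{Wall} there
are walls with normal $e_iR^{-k}$ for all $i$ and all $k\ge0$, so these rows span
finitely many lines. Thus each $e_i$ is an eigenvector of a positive power of $R$.
The eigenvalue is real of modulus one, and so $R$ has finite order.

Next we use the volume relation familiar from self-affine tilings (cf.\ \cite{KS}),
$$
\beta^m\vol(F)=\sum_{d}\vol\bigl(f_d(F)\cap I\bigr)\qquad(F\in\F).
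$$
The adjacency matrix of $G$ is primitive by Lemma \ref{Follower}. Hence $\beta^m$ is
its Perron--Frobenius eigenvalue, and is a Perron number. The eigenspace is a line
and $\vol(I)=1$, so all the volumes belong to $K$. In particular $P=AI+b$ satisfies
\begin{equation}\label{volK}
\vol\bigl(P\cap(I+d)\bigr)\in K\qquad(d\in\Z^m).
\end{equation}

We recover $P$ from these volumes. Let $y$ be the center of a facet of $P$, and put
$W=\{x\mid\|x-y\|<3m/2\}$. For $x\in W$ we have $\|A^{-1}(x-y)\|<1/2$, so within $W$
the set $P$ coincides with a half space. After a permutation of the coordinates, its
boundary is the graph $x_m=\psi(x_1,\dots,x_{m-1})$ of an affine function whose slopes
have modulus at most one.

Let $a\in\Z^{m-1}$ be a point nearest to
$(y_1,\dots,y_{m-1})$, and let $J$ be one of the $2^{m-1}$ open unit cubes of
$\R^{m-1}$ with vertex $a$. On $J$ we have $|x_j-y_j|<3/2$, and so
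$|\psi-y_m|<3(m-1)/2$. Therefore there are integers $n_-,n_+$ with $n_-<\psi<n_+$ on
$J$ and $J\times(n_-,n_+)\subset W$. The part of this column lying in $P$ has volume
$\psi(a_J)-n_-$ or $n_+-\psi(a_J)$, where $a_J$ is the center of $J$. By \eqref{volK},
$\psi(a_J)\in K$. The rational points $a_J$ affinely span $\R^{m-1}$, so the
coefficients of $\psi$ lie in $K$.

Thus all facets of $P$ are defined over $K$, and so are its vertices. This shows that
the entries of $A$ and $b$ lie in $K$. \qed

\section{Proof of Theorem \ref{Main}}\label{SM}

We use Khinchin's flatness theorem (see \cite{KL}): there is $\varphi=\varphi(m)\ge1$
such that, for every compact convex body $W\subset\R^m$ with no integer point, some
non-zero integer row $p$ satisfies $\max_Wp-\min_Wp\le2\varphi$. Put
$$
\varepsilon=10^{-4},\qquad \rho=2^{-m}\varepsilon,\qquad H=\varphi/\varepsilon,
\qquad Q_0=8m(2H+1)^m .
$$
Fix $\delta>0$, depending only on $m$, with $2mH\delta\le\varepsilon$ and
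$2Q_0\delta\le1$. For $m=2$ one more smallness condition on $\delta$ is imposed in
\S\ref{SP}. Put
$$
L=\varphi\kappa/\delta,\qquad C_m=4\varphi/(\rho\delta),\qquad N_m=(2Q_0)^m .
$$
The assumption $\beta\ge C_m\kappa^2$ gives $\beta\ge3m\kappa$ and
\begin{equation}\label{large}
\beta\rho/\kappa\ge2(L+1).
\end{equation}
In view of Theorem \ref{Arith}, we may assume that $\F$ is finite, $R$ has finite
order $n$ and $\beta^m$ is a Perron number. We have to show that $\beta^m$ is a Pisot
number.

Call a non-zero real row $\ell$ {\it resonant} if there are a primitive integer row
$p$ and $s\in\R$ with
\begin{equation}\label{res}
|p|\le H,\qquad |p-s\ell|\le\delta/\kappa .
\end{equation}
Note that then $|s\ell|\ge1/2$. We fix one such $p$ for each resonant line $\R\ell$,
and define the {\it loss} of a real row $u$ by
$$
\Lambda_\ell(u)=\min_{j:\,p_j\ne0}\frac{|u_j|}{|p_j|}.
$$
If $\ell$ is not resonant, we put $\Lambda_\ell(u)=0$. The next lemma says that a large
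plate, reduced modulo $\Z^m$, nearly attains the maximum of $u$ on the cube, up to this
loss.

\begin{lem}\label{Steer}
Let $D$ be a plate with normal $\ell$ and radius $L+1$, and let $u$ be a real row. Then
$D$ contains a plate $D'$ of radius $\varepsilon$ such that every $y\in\overline I$
congruent to a point of $D'$ satisfies
$$
uy\ge\max_{\overline I}u-\Lambda_\ell(u)-5\varepsilon|u| .
$$
\end{lem}

\begin{proof}
After reflections $x_j\mapsto1-x_j$ we may assume that all $u_j\le0$, so that
$\max_{\overline I}u=0$. Let $x$ be the center of $D$, let $D_0\subset D$ be the
concentric plate of radius $L$, and let $z$ be the point with all coordinates
$3\varepsilon$. If $\ell$ is resonant, take an index $j$ attaining the minimum in
$\Lambda_\ell(u)$, and increase $z_j$ by less than $1/|p_j|$ so that $p(z-x)\in\Z$.
We claim that some point of $D_0$ is within $\varepsilon$ of $z+\Z^m$.

Suppose that $\ell$ is not resonant. By duality, the oscillation of a row $p$ on the
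body $D_0-z+[-\varepsilon,\varepsilon]^m$ is
$$
2\varepsilon|p|+2L\min_{s\in\R}|p-s\ell| .
$$
If this body had no integer point, the flatness theorem would give a non-zero integer
solution of \eqref{res}, and hence a primitive one. This proves the claim in this case.

Suppose that $\ell$ is resonant. Since $p$ is primitive, there is $v\equiv z-x$ with
$pv=0$. The kernel of $p$ has a real basis of $m-1$ integer vectors of norm at most $H$,
so we can take $\|v\|\le mH$. The distance from $v$ to $\ker\ell$ is
$$
\frac{|(s\ell-p)v|}{|s\ell|}\le2mH\delta\le\varepsilon .
$$
As $mH+\varepsilon\le L$, the claim follows.

Let $D'$ be the plate of radius $\varepsilon$ centered at the point just found. The
coordinates of $y$ are at most $5\varepsilon$, except that in the resonant case we only
have $y_j\le5\varepsilon+1/|p_j|$. Indeed the last bound is trivial for $|p_j|=1$, and
for $|p_j|\ge2$ the interval $[z_j-2\varepsilon,z_j+2\varepsilon]$ lies in $(0,1)$.
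This gives the inequality.
\end{proof}

By a {\it wave} we mean a sequence of real rows $(u_k)_{k\in\Z}$ with the following
property: for some field automorphism $\sigma$ of $\C$, each coordinate of $u_k$ is a
linear combination of the sequences $\sigma(\omega)^k$, where $\omega$ runs over the
eigenvalues of $M$.

\begin{proposition}\label{Key}
Fix $i$ and put $\ell_k=e_iR^{-k}$. Suppose that every wave satisfies
\begin{equation}\label{loss}
\sum_{k=1}^n\Lambda_{\ell_k}(u_k)\le0.498\sum_{k=1}^n|u_k| .
\end{equation}
Then $\beta^m$ is a Pisot number.
\end{proposition}

\begin{proof}
Let $S_k\subset\overline I$ be the set of centers of walls with normal $\ell_k$ and radius
$\rho$. It depends only on $k$ modulo $n$. Let $x\in S_{k-1}$ and let $u,\tilde u$ be real
rows. Apply in turn Lemma \ref{Wall} (a) with \eqref{large}, Lemma \ref{Wall} (b) with
$\tilde u$, Lemma \ref{Steer} with $u$, and Lemma \ref{Wall} (c). We obtain $y\in S_k$ and
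$v\in\R^m$ such that
\begin{equation}\label{step}
\begin{gathered}
y\equiv Ax+b+v,\qquad \ell_kv=0,\qquad \tilde uv\ge0,\\
uy\ge\max_{\overline I}u-\Lambda_{\ell_k}(u)-5\varepsilon|u| .
\end{gathered}
\end{equation}
Since $S_0$ contains the center of a facet of $I$, no $S_k$ is empty.

Let $\sigma$ be an automorphism of $\C$ such that $\beta'=\sigma(\beta)$ has modulus at least
one. We shall show that $|\beta'|=\beta$. This suffices, because $\beta^m$ is a Perron number.
Write $\ell_k'=\sigma(\ell_k)$, and for $x\in\R^m$ define
$$
g_k(x)=\sigma(\ell_kx)-\ell_k'x,\qquad \Phi_k(x)=g_{k+1}(Ax).
$$
The function $g_k$ is additive and vanishes on $\Z^m$. From $\ell_{k+1}A=\beta\ell_k$ we get
\begin{equation}\label{Phi}
\Phi_k(x)=\beta'g_k(x)+a_kx,\qquad\text{where } a_k=\beta'\ell_k'-\ell_{k+1}'A .
\end{equation}
Every wall lies in a facet of one of the finitely many members of $\F$. Hence $\ell_k$ takes
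finitely many values on $S_k$, and $\Phi_k$ is bounded on $S_k$. Consider the support function
$$
h_k(t)=\sup_{x\in S_k}\re\bigl(t\,\Phi_k(x)\bigr)\qquad(t\in\C).
$$
It is continuous and positively homogeneous, and $h_k(t)+h_k(-t)\ge0$.

For $x,y,v$ as in \eqref{step} we have $g_k(y)=\Phi_{k-1}(x)+g_k(b)-\ell_k'v$. So \eqref{Phi}
gives
$$
\Phi_k(y)=\beta'\Phi_{k-1}(x)+\beta'g_k(b)-\beta'\ell_k'v+a_ky .
$$
We choose $\tilde u=-\re(t\beta'\ell_k')$ and $u=u_k(t):=\re(ta_k)$. Taking the supremum over
$x$, we find
\begin{align*}
h_k(t)\ge{}& h_{k-1}(t\beta')+\re\bigl(t\beta'g_k(b)\bigr)\\
&+\max_{\overline I}u_k(t)-\Lambda_{\ell_k}(u_k(t))-5\varepsilon|u_k(t)| .
\end{align*}
Denote by $\langle\cdot\rangle$ the mean over the circle $|t|=1$. The second term on the right
has mean zero. The third has mean $\frac12\langle|u_k|\rangle$, because $u_k(-t)=-u_k(t)$ and
$\max_{\overline I}u+\max_{\overline I}(-u)=|u|$. Therefore
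$$
\langle h_k\rangle\ge|\beta'|\langle h_{k-1}\rangle
+\Bigl(\frac12-5\varepsilon\Bigr)\langle|u_k|\rangle-\langle\Lambda_{\ell_k}(u_k)\rangle .
$$

The matrix $\sigma(R)$ has finite order, so it is diagonalizable. Its eigenvalues
$\sigma(\omega)$ are roots of unity, and form a set closed under inversion, hence under complex
conjugation. Since $\ell_k'=e_i\sigma(R)^{-k}$, the sequence $(u_k(t))$ is a wave for each $t$.
Summing over a period and using \eqref{loss}, we obtain
$$
0\ge(|\beta'|-1)\sum_{k=1}^n\langle h_k\rangle+0.0015\sum_{k=1}^n\langle|u_k|\rangle .
$$
Both terms on the right are non-negative. Hence all $a_k$ vanish, that is,
$\beta'\ell_k'=\ell_{k+1}'A$. Iterating this $n$ times gives
$(\beta')^ne_i=e_iA^n=\beta^ne_i$, and so $|\beta'|=\beta$.
\end{proof}

It remains to verify \eqref{loss} for a suitable $i$. Let $\zeta$ be an eigenvalue of $M$ and let
$Q$ be the order of $\zeta^2$. Normalize a corresponding eigenvector $\mathbf v\in\C^m$ of $R$, and
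choose $i$, so that $e_i\mathbf v=\|\mathbf v\|=1$. Then $\ell_k\mathbf v=\zeta^{-k}$.

Suppose that $\ell_k$ is resonant, with $p$ and $s$ as in \eqref{res}. By \eqref{kappa} we have
$|s|\ge1/(2\kappa)$, and hence
$$
\bigl|s^{-1}p\mathbf v-\zeta^{-k}\bigr|\le2\delta .
$$
Thus $\zeta^{-k}$ makes an angle at most $\arcsin 2\delta\le\pi\delta$ with the line
$\R\,p\mathbf v$. So $\zeta^{-2k}$ lies in an arc of length $4\pi\delta$ which depends only on
$\pm p$. We conclude that
\begin{equation}\label{count}
\text{\it a given $\pm p$ occurs for at most $1+2\delta Q$ residues $k$ modulo $Q$.}
\end{equation}

Now let $n>N_m$. Then some eigenvalue $\zeta$ has order greater than $2Q_0$, so that $Q>Q_0$. By
\eqref{count}, the proportion of $k\in\{1,\dots,n\}$ with $\ell_k$ resonant is at most
$$
(2H+1)^m\Bigl(\frac1Q+2\delta\Bigr)\le\frac1{4m}.
$$
Each coordinate of a wave has at most $m$ non-zero Fourier coefficients on $\Z/n\Z$, and each
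coefficient is bounded by the mean modulus of that coordinate. Therefore
$$
\Lambda_{\ell_k}(u_k)\le|u_k|\le\frac mn\sum_{j=1}^n|u_j| .
$$
This gives \eqref{loss} with $1/4$ in place of $0.498$. \qed

\section{Proof of Theorem \ref{Plane}}\label{SP}

We first check that (1)--(3) hold if and only if $T$ is arithmetic and $\beta^2$ is a Pisot number.
Put $\lambda=\beta\zeta$. On either side $\zeta$ is a root of unity, so for every automorphism
$\sigma$ of $\C$ we have
\begin{equation}\label{mod}
|\sigma(\lambda)|=|\sigma(\overline\lambda)|=|\sigma(\beta)| .
\end{equation}

Assume (1)--(3). If $|\sigma(\beta)|\ge1$, then $\sigma$ permutes $\lambda$ and
$\overline\lambda$, and so it fixes $\beta^2=\lambda\overline\lambda$ and
$\lambda+\overline\lambda$. Hence $\beta^2$ is a Pisot number and
$\lambda+\overline\lambda\in K$. Thus $K(\lambda)$ is quadratic over $K$, and (3) gives
$V=K(\lambda)\eta_1\ni\xi$. So $T$ is arithmetic.

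Conversely, let $T$ be arithmetic and $\beta^2$ a Pisot number. Then $\lambda$ is quadratic over the
real field $K$ and $V=K(\lambda)\eta_1$. An embedding of $K(\lambda)$ which fixes $K$ sends $\lambda$
to $\lambda$ or $\overline\lambda$. Any other embedding sends it into the open unit disc, by
\eqref{mod}. So $\lambda$ is a complex Pisot number and $K(\lambda)=\Q(\lambda)$, which gives (2)
and (3).

By \S\ref{SM}, it now suffices to prove \eqref{loss} when the order $Q$ of $\zeta^2$ is less than
$Q_0$, since the last estimate of that section holds for all $Q\ge Q_0$. The hypothesis on $\zeta$
means that $Q=5$ or $Q\ge7$. Both $\ell_k$ and $u_k$ have period $Q$ up to sign, so we may sum over
$k$ modulo $Q$. Let $E$ be the set of residues $k$ for which $\ell_k$ is resonant, and let $p^{(k)}$ be
the integer row attached to $k\in E$. Since $2\delta Q<1$, no two of these rows are proportional, by
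\eqref{count}.

\begin{lem}\label{Six}
If $\delta$ is less than an absolute constant, then $E$ has at most six elements, and at most three
when $Q=5$ or $7$.
\end{lem}

\begin{proof}
The projective map $\ell\mapsto\ell\mathbf v/\ell\overline{\mathbf v}$ sends $\ell_k$ to $\zeta^{-2k}$.
So the cross ratio of four lines $\R\ell_k$ is that of four $Q$-th roots of unity. These cross ratios,
for $Q<Q_0$, belong to a fixed finite set. The same is true of the cross ratios of four integer
rows of norm at most $H$, no two of which are proportional. By \eqref{res} and continuity, for small
$\delta$ the cross ratio of any four $p^{(k)}$ is equal to that of the corresponding $\zeta^{-2k}$.

If $Q$ is prime, the quotient of two non-zero differences of $Q$-th roots of unity is a unit. Four
elements of $E$ would then give a rational cross ratio $r$ such that $r$ and $1-r$ are both units,
which is impossible.

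The bound six goes back to \cite{GG}, where $p$-adic valuations are also used. We include a short
proof. Normalize the $2$-adic valuation by $v_2(2)=1$. A non-zero difference of two roots of unity has
valuation in $[0,1]$, so our cross ratios have valuation at most $2$. On the other hand, regard seven
points of $\mathbb P^1(\Q_2)$ as ends of the $3$-regular tree of $\mathrm{PGL}_2(\Q_2)$. They span a
subtree with five branch vertices. A set of diameter at most $2$ in this tree has at most four vertices,
so two of the branch vertices are at distance at least $3$. At each of these two, take two of our ends
which leave it along the two edges pointing away from the other. A cross ratio of these four ends has
valuation equal to that distance, which is a contradiction.
\end{proof}

Let $(u_k)$ be a wave, and put $\Sigma_j=\sum_{k\bmod Q}|u_{k,j}|$ for $j=1,2$. Each coordinate has the
form $a\sin(\phi+k\alpha)$, where $k\alpha$ runs through all multiples of $\pi/Q$ modulo $\pi$. The
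function $\sum_{k=0}^{Q-1}|\sin(\phi+k\pi/Q)|$ has period $\pi/Q$ and is concave on $[0,\pi/Q]$. Its
minimum is therefore its value at $0$, namely $\cot(\pi/2Q)$. Hence
$|u_{k,j}|\le\Sigma_j\tan(\pi/2Q)$, and
\begin{equation}\label{charge}
\sum_{k\bmod Q}\Lambda_{\ell_k}(u_k)\le\tan\frac{\pi}{2Q}\;
\sum_{k\in E}\ \min_{j:\,p^{(k)}_j\ne0}\frac{\Sigma_j}{|p_j^{(k)}|}.
\end{equation}
By symmetry assume that $\Sigma_1\ge\Sigma_2$. Up to sign, the row $(1,0)$ contributes $\Sigma_1$ to
the last sum. Each of $(0,1)$, $(1,1)$ and $(1,-1)$ contributes at most $\Sigma_2$. Any other primitive
row contributes at most $\min\{\Sigma_2,\Sigma_1/2\}$.

For $Q=5$ or $7$, Lemma \ref{Six} bounds the sum by
$\Sigma_1+2\Sigma_2\le\frac32(\Sigma_1+\Sigma_2)$. For $Q\ge8$ it bounds the sum by
$2\Sigma_1+3\Sigma_2\le\frac52(\Sigma_1+\Sigma_2)$. Since
$$
\frac32\tan\frac\pi{10}=0.4873\ldots,\qquad\frac52\tan\frac\pi{16}=0.4972\ldots,
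$$
the estimate \eqref{charge} implies \eqref{loss}. Proposition \ref{Key} completes the proof. \qed

\section{Proof of Theorem \ref{Except}}\label{SE}

We return to the complex coordinate $z$. Let $q$ be the order of $\zeta$. Put $\nu=1$ for $q=3,6$,
$\nu=\sqrt2$ for $q=8$, and $\nu=\sqrt3$ for $q=4,12$. Then $\nu\zeta\L\subset\L$.

For each $\eta\in\{\eta_1,\eta_2\}$ we consider the chains which start from a side of $\X$ parallel to
$\eta$. We omit $\eta$ from the notation. Define real linear forms and positive numbers $s_k$ by
$$
\pi_k(z)=\frac{\im\bigl(z/(\eta\zeta^k)\bigr)}{\im\eta_2},\qquad \pi_k(\L)=s_k\Z ,
$$
and write $\pi_k(\overline\X-\xi)=[b_k,\,b_k+s_k+o_k]$. Then $o_k$ is a non-negative multiple of $s_k$.
The numbers $s_k,b_k,o_k$ have period $q$ and do not depend on $\beta$ or $\xi$. We have $s_0=1$, and
$\nu\zeta\L\subset\L$ gives
\begin{equation}\label{div}
\nu^js_k\in s_{k+j}\Z\qquad(j\ge0).
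\end{equation}
The $k$-th line of a chain is $\{\pi_k=c_k\}$, where
\begin{equation}\label{inter}
\begin{gathered}
c_0=\pi_0(\xi)+a_0,\quad a_0\in\{0,\pm1\},\qquad c_{k+1}\equiv\beta c_k\pmod{s_{k+1}},\\
b_k\le c_k-\pi_k(\xi)\le b_k+s_k+o_k .
\end{gathered}
\end{equation}
By \eqref{chain}, we need $\beta$ and $\xi$ for which \eqref{inter} allows only finitely many values.

The pair $(s_k,o_k)$ depends only on the argument of $\eta\zeta^k$ modulo $\pi$. For the square it is
$(1,0)$ along the sides and $(1/\sqrt2,1/\sqrt2)$ along the diagonals. For the rhombus, with
$t=1/\sqrt3$, its values at the arguments $0,\pi/6,\dots,5\pi/6$ are
$$
(1,0),\quad(t,t),\quad(1,0),\quad(t,2t),\quad(1,1),\quad(t,2t).
$$
Let $\bar o_k$ be the mean of $o_j$ over the $j$ of the same parity as $k$. We get the following values
of $(s_k,\bar o_k)$.
$$
\begin{array}{c|cccc}
 & q=3,6 & q=4 & q=8 & q=12\\ \hline
k\text{ even} & (1,1/3) & (1,0) & (1,0) & (1,1/3)\\
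k\text{ odd} & (1,1/3) & (t,2t) & (1/\sqrt2,1/\sqrt2) & (t,5t/3)
\end{array}
$$
For $1\le j\le120$, put $\rho_j=1/75$ if $j$ is odd and $\rho_j=1/240$ if $j$ is even. The table shows
that
\begin{equation}\label{weights}
\sum_{j=1}^{120}\rho_j=1.05,\qquad
\sum_{j=1}^{120}\rho_jo_{k-j}=0.8\,\bar o_{k+1}+0.25\,\bar o_k<s_k-0.06 .
\end{equation}
The first relation will produce a conjugate outside the unit circle. The second will keep the set of
intercepts finite.

We choose $\beta$ by the approximation procedure used for shift radix systems \cite{ABBPT}. Let $N$ be
large; the symbol $o(1)$ refers to $N\to\infty$. Choose integers $n_j\equiv2\pmod4$ with $|n_0-N|\le2$
and $|n_j+N\rho_j\nu^{-j}|\le2$ for $1\le j\le120$. The polynomial
$$
P(x)=x^{121}-\sum_{j=0}^{120}n_jx^{120-j}
$$
is irreducible by Eisenstein's criterion, and $-P/N$ tends to
$$
P_\infty(x)=x^{120}-\sum_{j=1}^{120}\rho_j\nu^{-j}x^{120-j}.
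$$
So $120$ roots of $P$ tend to the roots of $P_\infty$, and the remaining root $\gamma=N+O(1)$ is real.
Put $\beta=\nu\gamma$. By \eqref{weights} we have $P_\infty(1/\nu)<0$, so $P_\infty$ has a root greater
than $1/\nu$. Hence for large $N$ the number $\beta$ has a conjugate $\beta'$ with $1<|\beta'|<\beta$.

Write $P(x)=(x-\gamma)\sum_{j=0}^{120}r_j\nu^{-j}x^{120-j}$, and put $r_{121}=0$. Then $r_0=1$ and
$r_j=-\rho_j+o(1)$ for $1\le j\le120$. Comparing coefficients, we get
\begin{equation}\label{srs}
\beta r_j-r_{j+1}=n_j\nu^{j+1}\qquad(0\le j\le120).
\end{equation}

Next we choose $\xi$. Put $\tau_k=b_k+s_k-0.03$. Take a sequence $d_k\in s_{k+1}\Z$ of period $q$ with
$|\beta\tau_k-\tau_{k+1}-d_k|\le1$, and let $c_k^*=\sum_{j\ge0}d_{k+j}\beta^{-j-1}$. Then $(c_k^*)$ is
periodic and
\begin{equation}\label{star}
c_{k+1}^*\equiv\beta c_k^*\pmod{s_{k+1}},\qquad|c_k^*-\tau_k|\le\frac1{\beta-1}.
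\end{equation}
We require $\beta\pi_0(\xi)=c_1^*$ for both choices of $\eta$. These are two independent linear
equations. They determine $\xi$, and $\xi=o(1)$.

We claim that for large $N$ every solution of \eqref{inter} has the form
\begin{equation}\label{form}
c_k=c_k^*+\sum_{j=0}^{120}r_ja_{k-j}\qquad(k\ge1),
\end{equation}
where $a_k=0$ for $k<0$ and $a_k\in s_k\Z\cap[0,o_k]$ for $k\ge1$. Let $k\ge1$, and assume this for all
smaller positive indices. Put
$$
y_k=c_k^*+\sum_{j=1}^{120}r_ja_{k-j}.
$$
By \eqref{div}, \eqref{srs} and \eqref{star}, we have $c_k\equiv\beta c_{k-1}\equiv y_k\pmod{s_k}$. For
$k=1$ the choice of $\xi$ replaces \eqref{star} here. In the sum defining $y_k$, the term with $a_0$ has
modulus at most $1/75+o(1)$. By \eqref{weights}, the sum of the other terms lies between
$0.06-s_k-o(1)$ and $o(1)$. The error terms are uniform in $k$ and in the chain. Since
$c_k^*=b_k+s_k-0.03+o(1)$ and $1/75<0.03$, we obtain
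$$
b_k<y_k-\pi_k(\xi)<b_k+s_k
$$
for large $N$. Comparing with \eqref{inter}, we see that $a_k=c_k-y_k$ belongs to $s_k\Z\cap[0,o_k]$.
This proves the claim.

The right side of \eqref{form} takes finitely many values, so $(\X,T)$ is sofic. By Lemma \ref{Wall},
there are walls in all the directions $\eta_1\zeta^k$ and $\eta_2\zeta^k$, and these include at least
three distinct slopes. \qed

\section{Examples}

\begin{exam}
Let $\eta_1=1$ and $\eta_2=\zeta$, where $\zeta$ is a non-real root of unity of order
$q\notin\{3,4,6,8,12\}$. Then
$$
A=\beta\begin{pmatrix}0&-1\\1&\zeta+\zeta^{-1}\end{pmatrix},
$$
so arithmeticity forces $\beta\in K$. For $\beta\ge C_2\kappa^2$, the system is therefore sofic if and
only if $\beta$ is a Pisot number, $\cos(2\pi/q)\in\Q(\beta)$ and $\xi\in\Q(\zeta,\beta)$. For these
domains and bases, the sufficient condition of \cite[Theorem 1.5]{AC1} is also necessary.

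For instance, take $q=5$ and $\xi=0$, and let $\beta$ be a power of the Salem number with minimal
polynomial $x^4-3x^3+3x^2-3x+1$. Then $\beta$ is a Parry number by \cite{Boyd4}, and
$\sqrt5\in\Q(\beta)$. Nevertheless the five-fold system is sofic for at most finitely many of these
powers.
\end{exam}

\begin{exam}
Let $\zeta=\exp(\pi\sqrt{-1}/10)$, $\beta=\sqrt{5+2\sqrt5}$, $\xi=0$, $\eta_1=1$ and $\eta_2=\zeta^4$.
Then $V$ is the fifth cyclotomic field, and it contains $\beta\zeta=\frac{1+\sqrt5}2(1+\zeta^2)$. Since
$\beta^2$ is a Pisot number, the system is sofic by Theorem \ref{Arith}. The base $\beta$ is conjugate to
$-\beta$. So the Pisot condition in Theorem \ref{Plane} cannot be placed on $\beta$ itself.
\end{exam}

\begin{exam}\label{Cubic}
The mechanism of \S\ref{SE} already works in degree three. Let $\beta\approx9.412$ be the largest root of
$x^3-10x^2+5x+5$. Its conjugates are approximately $1.080$ and $-0.492$. Take
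$$
\zeta=\frac{-1+\sqrt{-3}}2,\qquad\eta_1=1,\qquad\eta_2=\zeta,\qquad\xi=-\frac{1+4\zeta}5 .
$$
For $z=x+y\zeta$ put $\pi_0(z)=y$, $\pi_1(z)=-x$ and $\pi_2(z)=x-y$, with indices read modulo $3$. Then
$\pi_{k+1}(\zeta z)=\pi_k(z)$ and $\pi_k(\L)=\Z$. The ranges of these forms on $\overline\X$ are
$$
[-\tfrac45,\tfrac15],\qquad[-\tfrac45,\tfrac15],\qquad[-\tfrac25,\tfrac85].
$$
Put $r_1=\beta-10\approx-0.588$ and $r_2=-5/\beta\approx-0.531$, so that $\beta r_1=r_2-5$. Suppose that a
line of a chain is $\{\pi_k=c_k\}$ with
$$
c_k=a_k+r_1a_{k-1}+r_2a_{k-2},\qquad a_k,a_{k-1},a_{k-2}\in\tfrac15\Z .
$$
Then $c_{k+1}$ has the same form, with an integer $a_{k+1}$ restricted by the range of $\pi_{k+1}$. A chain
starts at $k=0$ or $1$, with $a_k\in\{\frac15,-\frac45\}$ and all earlier terms zero. One checks directly
that the following list of pairs $(a_{k-1},a_k)$ is closed under this rule.
$$
\begin{array}{c|l}
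k\bmod3 & (a_{k-1},a_k)\\ \hline
0 & (0,\frac15),\ (0,-\frac45),\ (0,0),\ (1,0),\ (0,-1),\ (-1,-1)\\[2pt]
1 & (0,\frac15),\ (0,-\frac45),\ (\frac15,0),\ (-\frac45,-1),\ (0,0),\ (-1,-1)\\[2pt]
2 & \{0,\frac15,-\frac45\}\times\{0,1\},\ (-1,-1),\ (-1,0)
\end{array}
$$
By \eqref{chain}, this three-fold system is sofic, although no power of $\beta$ is a Pisot or Salem number.
\end{exam}

\end{document}
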